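\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Remark}{\noindent\textit{Remark.}\hskip 2mm}
\newcommand{\Notation}{\noindent\textit{Notation.}\hskip 2mm}

\begin{document}
\title[Lane--Emden equations in wedges and epigraphs]{Positive solutions of supercritical\\ Lane--Emden equations in wedges\\ and Lipschitz epigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirichlet problem for $-\Delta u=u^p$ in a half-space of $\R^N$ has no bounded positive solution, whatever $p>1$. We show that this theorem fails in Lipschitz epigraphs, and we find the exact threshold for solutions that are $O(|x|^{-2/(p-1)})$. Such a solution exists in some Lipschitz epigraph if and only if $N\geq4$ and $p>(N+1)/(N-3)$. The epigraph can be a $k$-wedge, for any $k\geq3$, and above the Joseph--Lundgren exponent the solution can be stable. The existence condition is expressed by the Newtonian capacity of the complement. In a dihedron ($k=2$) of any opening, the slit space included, there is no such solution for any $p>1$.
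\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om$ be an unbounded domain in $\R^N$, $N\geq2$, and let $p>1$. By a solution of
\begin{equation}\label{LE}
-\Delta u=u^p,\quad u>0\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om,
\end{equation}
we mean a function in $C^2(\Om)\cap C(\bar\Om)$. Problem \eqref{LE} governs blow-up near a boundary point. The limit domain is a half-space if the boundary is smooth, a wedge if it is polyhedral, and a \emph{Lipschitz epigraph} if it is Lipschitz. The last term means that, in suitable coordinates, $\Om=\{x_N>g(x')\}$ with $g$ globally Lipschitz. Bounded solutions are well understood in the half-space. For non-convex domains and supercritical $p$, the following questions arise.
\smallskip

\noindent(i) Is it true that no Lipschitz epigraph carries a bounded solution?

\noindent(ii) If solutions exist, what is the critical value of $p$?

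\noindent(iii) Can a solution exist in a dihedron with a re-entrant edge?
\smallskip

Put $\alpha=2/(p-1)$, $\jb x=(1+|x|^2)^{1/2}$ and
\[
p_S=\frac{N+2}{N-2},\qquad p^*=\frac{N+1}{N-3},\qquad p_{JL}=1+\frac4{N-4-2\sqrt{N-1}},
\]
with the value $\infty$ when $N\le2$, $N\le3$ and $N\le10$ respectively. Thus $p>p_S$ means $2\alpha<N-2$, and $p>p^*$ means $2\alpha<N-3$. The decay that matches the scaling $u\mapsto\lambda^\alpha u(\lambda\,\cdot)$ is
\begin{equation}\label{decay}
u(x)\le C\jb x^{-\alpha}.
\end{equation}
A solution is \emph{stable} if $\int|\nabla\varphi|^2\geq p\int u^{p-1}\varphi^2$ for all $\varphi\in C_c^\infty(\Om)$.

In the half-space, Gidas and Spruck \cite{GS} proved non-existence for $p\le p_S$. Bounded solutions were excluded by Dancer \cite{Da} for $p<p^*$, by Farina \cite{Fa} in a larger range, and by Chen, Lin and Zou \cite{CLZ} for all $p>1$. Dupaigne, Sirakov and Souplet \cite{DSS} require only boundedness on strips. Dupaigne, Farina and Petitt \cite{DFP} treated solutions that are stable outside a compact set, in the half-space and in certain cones.

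The results known to us in epigraphs all point to a positive answer to (i). Esteban and Lions \cite{EL} excluded solutions of finite energy in smooth epigraphs. Berestycki, Caffarelli and Nirenberg \cite{BCN2} proved that bounded positive solutions of $-\Delta u=f(u)$ increase with $x_N$ in every Lipschitz epigraph, for nonlinearities of Allen--Cahn type with $f(s)\geq cs$ near $0$. Beuvin, Farina and Sciunzi \cite{BFS} obtained this monotonicity for every locally Lipschitz $f$ with $f(0)\geq0$, provided that $g$ is bounded from below. Their hypothesis covers the convex dihedra but no re-entrant one.

Solutions in cones were studied by Bandle and Levine \cite{BL} and Bandle and Ess\'en \cite{BE}, and for $p=p_S$ by Egnell \cite{Eg}. The extreme case of (iii), the slit space, contains the mixed Dirichlet--Neumann problem in a half-space. Damascelli and Gladiali \cite{DG} treated that problem for $p\le p_S$.

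We answer (i) in the negative, and we settle (ii) and (iii) in the class \eqref{decay}. The main results fall into three groups.
\medskip

\noindent{\bf A.} {\em Existence outside a thin set.}
\smallskip

Let $N\geq3$ and let $\capa$ denote the Newtonian capacity. A closed set $K$ is called \emph{$\epsilon$-thin} if
\[
\capa(K\cap\bar B_R)<\epsilon R^{N-2}\qquad\forall R\geq1 .
\]

\begin{theorem}\label{t:exist}
Let $p>p_S$. There exists $\epsilon_0=\epsilon_0(N,p)>0$ with the following property. Let $\Om$ be a domain, regular for the Dirichlet problem, whose complement is $\epsilon_0$-thin. Assume that $p>p^*$ or that $\Om=-\Om$. Then \eqref{LE} has a solution satisfying \eqref{decay}. If $p>p_{JL}$, this solution is stable.
\end{theorem}

A \emph{$k$-wedge} is a domain $C\times\R^{N-k}$, where $C$ is an open cone of $\R^k$. For $\delta>0$ consider the $k$-wedge
\[
\Om_{k,\delta}=\Big\{x\in\R^N:\ x_k>-\delta^{-1}\big(x_1^2+\dots+x_{k-1}^2\big)^{1/2}\Big\}.
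\]
It is a Lipschitz epigraph with convex complement.

\begin{corollary}\label{c:wedge}
Let $3\le k\le N$ and $p>p^*$. If $\delta$ is small, problem \eqref{LE} has a solution in $\Om_{k,\delta}$ satisfying \eqref{decay}, which is stable if $p>p_{JL}$. For every $p>p_S$ there is a solution satisfying \eqref{decay} in the cone $\Om_{k,\delta}\cap(-\Om_{k,\delta})$, if $\delta$ is small.
\end{corollary}

These solutions tend to $0$ at infinity, so they are not monotone. Hence the lower bound on $g$ cannot be removed from \cite{BFS}. By scaling they can be made uniformly small, so in \cite{BCN2} the condition $f(s)\geq cs$ near $0$ cannot be replaced by $f(s)>0$. They also show that the Liouville theorem for stable solutions does not hold in all Lipschitz cones.
\medskip

\noindent{\bf B.} {\em The critical value in a Lipschitz epigraph.}

\begin{theorem}\label{t:epi}
Let $\Om$ be a Lipschitz epigraph. If $N\le3$, or $N\geq4$ and $p\le p^*$, then no solution of \eqref{LE} satisfies \eqref{decay}.
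\end{theorem}

For $p<p^*$ this is a localized form of the argument of \cite{EL}. The value $p=p^*$ needs an additional estimate.
\medskip

\noindent{\bf C.} {\em The dihedron.}
\smallskip

Write $x=(r\cos\vt,r\sin\vt,z)$ with $z\in\R^{N-2}$, and put
\[
W_\theta=\{r>0,\ |\vt|<\theta\},\qquad 0<\theta\le\pi .
\]
Here it is enough to have decay in the distance to the edge.

\begin{theorem}\label{t:dih}
Let $p>1$ and $0<\theta\le\pi$. No solution of \eqref{LE} in $W_\theta$ satisfies
\begin{equation}\label{decay2}
u(x)\le C(1+r)^{-\alpha}.
\end{equation}
\end{theorem}

By even reflection, the case $\theta=\pi$ excludes positive solutions of the mixed problem of \cite{DG} that satisfy \eqref{decay2}, for every $p>1$. Since \eqref{decay} implies \eqref{decay2}, the three results together give the following.

\begin{corollary}\label{c:all}
Some Lipschitz epigraph of $\R^N$ carries a solution of \eqref{LE}, \eqref{decay} if and only if $N\geq4$ and $p>p^*$. For $2\le k\le N$, this epigraph can be chosen to be a $k$-wedge if and only if, in addition, $k\geq3$.
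\end{corollary}

Theorem \ref{t:exist} is proved by perturbing the entire radial solution. This approach, and the linear theory of Section 2, come from the work of D\'avila, del Pino and Musso \cite{DPM} on exterior domains. In our case the obstacle is unbounded and is present at every scale, and we measure its effect by capacity, in dyadic $L^s$ norms. Theorem \ref{t:dih} uses reflection in planes \cite{GNN}, first rotating about the edge and then moving parallel to it. For slowly decaying solutions the planes must be controlled at infinity. Zou \cite{Zou} did this in $\R^N$ by asymptotic expansions; we use the compactness of a scale invariant family of solutions instead.

We do not decide whether Theorems \ref{t:epi} and \ref{t:dih} hold, for supercritical $p$, when the solution is merely bounded.

\section{The radial solution and the linearized equation}

In Sections 2 and 3 we assume that $N\geq3$ and $p>p_S$. Constants $c,C$ depend only on $N$ and $p$, and $r$ stands for $|x|$.

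\subsection{The radial solution}
Let $w$ be the radial solution of $-\Delta w=w^p$ in $\R^N$ with $w(0)=1$, and put $\beta=\alpha(N-2-\alpha)$. We use the following classical facts (see \cite{JL} and \cite[Section 9]{QS}). The function $w$ is positive and decreasing, and
\begin{equation}\label{asym}
r^2w^{p-1}\to\beta\qquad\text{as }r\to\infty .
\end{equation}
If $p>p_{JL}$, then
\begin{equation}\label{JL}
r^2w^{p-1}<\beta\quad\text{for all }r,\qquad\text{and}\qquad p\beta<(N-2)^2/4 .
\end{equation}

\Notation We set $V=pw^{p-1}$ and $\zeta=-w'$. The space $E_\sigma$ consists of the measurable functions with $\|f\|_\sigma:=\operatorname{ess\,sup}\jb x^\sigma|f(x)|<\infty$.

\begin{lemma}\label{l:w}
We have $w\approx\jb r^{-\alpha}$ and $\zeta\approx r\jb r^{-\alpha-2}$. Moreover, there is $c_1\in(0,1)$ such that
\begin{equation}\label{2N}
(p-1)r^2w^{p-1}\le2N(1-c_1)\qquad\forall r\geq0 .
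\end{equation}
\end{lemma}

\begin{proof}
The estimate of $w$ follows from \eqref{asym}. That of $\zeta$ follows from
\[
\zeta(r)=r^{1-N}\int_0^rw^ps^{N-1}ds,
\]
because $p\alpha=\alpha+2<N$. As $w$ decreases, this formula also gives $\zeta\geq rw^p/N$. Integrating, we get $w^{1-p}\geq1+(p-1)r^2/2N$. Hence the left side of \eqref{2N} is less than $2N$ for each $r$. By \eqref{asym}, its limit at infinity is $2(N-2-\alpha)<2N$.
\end{proof}

\subsection{The linearized equation}
The next result is essentially that of \cite{DPM}. We include a proof of the form that we need.

\begin{proposition}\label{p:lin}
Let $h\in E_{\alpha+2}$, and assume that $p>p^*$ or that $h$ is even. Then there exists $\phi\in E_\alpha$, even if $h$ is even, such that
\begin{equation}\label{lin}
-\Delta\phi-V\phi=h\ \text{ in }\mathcal D'(\R^N),\qquad\|\phi\|_\alpha\le C\|h\|_{\alpha+2}.
\end{equation}
\end{proposition}

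\Remark The condition $p>p^*$ enters only through the spherical harmonics of degree one, which correspond to the translations of $w$.

\begin{proof}
Let $\|h\|_{\alpha+2}=1$. Write $h=h_0+h_1+h_2$, where $h_0$ and $h_1$ are the projections, on each sphere, onto the spherical harmonics of degree $0$ and $1$. Then $\|h_i\|_{\alpha+2}\le C$. We solve the three equations separately.
\smallskip

\noindent\emph{Degree $0$.} Let $\phi_0$ be the radial solution with right side $h_0$ and $\phi_0(0)=\phi_0'(0)=0$. Both $\phi_0$ and $\phi_0'$ are bounded by $C$ on $[0,1]$. With $r=e^t$, the function $\psi(t)=r^\alpha\phi_0(r)$ satisfies
\[
\ddot\psi+(N-2-2\alpha)\dot\psi+(r^2V-\beta)\psi=-r^{\alpha+2}h_0 .
\]
The right side is bounded, $N-2-2\alpha>0$, and $r^2V-\beta\to(p-1)\beta>0$ as $t\to\infty$. So the limiting equation with constant coefficients is exponentially stable. Its quadratic Lyapunov function also serves for our equation when $t$ is large, and we obtain $|\psi|\le C$ for $t\geq0$.
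\smallskip

\noindent\emph{Degree $1$.} If $h$ is even then $h_1=0$, so we may assume $p>p^*$. Write $h_1=\sum_ig_i(r)x_i/r$, with $|g_i|\le C\jb r^{-\alpha-2}$. Differentiating the equation of $w$ gives
\[
\zeta''+\frac{N-1}r\zeta'-\frac{N-1}{r^2}\zeta+V\zeta=0 .
\]
Therefore $\phi_1=\sum_if_i(r)x_i/r$ solves the equation with right side $h_1$ in $\R^N\setminus\{0\}$, if we take
\[
f_i(r)=-\zeta(r)\int_0^r\frac1{\zeta(s)^2s^{N-1}}\int_0^s\zeta(\tau)g_i(\tau)\tau^{N-1}d\tau\,ds .
\]
Since $N-3-2\alpha>0$, the inner integral is at most $Cs^{N+1}\jb s^{-2\alpha-4}$ in absolute value. By Lemma \ref{l:w}, this is comparable to $\zeta(s)^2s^{N-1}$. Hence $|f_i|\le Cr\zeta\le C\jb r^{-\alpha}$. As $\phi_1$ is bounded, the equation holds across the origin.
\smallskip

\noindent\emph{Higher degrees.} For $\phi=w\psi$, the equation with right side $h_2$ becomes
\begin{equation}\label{psi}
-\operatorname{div}(w^2\nabla\psi)-(p-1)w^{p+1}\psi=wh_2 .
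\end{equation}
Let $H_R$ be the subspace of $H^1_0(B_R)$ whose elements are orthogonal, on almost every sphere, to the harmonics of degree $0$ and $1$. The next eigenvalue of $S=S^{N-1}$ is $2N$. By \eqref{2N}, for $\psi\in H_R$ and almost every $r$,
\begin{equation}\label{coerc}
\int_S\Big(\frac{|\nabla_S\psi|^2}{r^2}-(p-1)w^{p-1}\psi^2\Big)\geq\frac{c_1}{r^2}\int_S|\nabla_S\psi|^2\geq\frac{2Nc_1}{r^2}\int_S\psi^2 .
\end{equation}
So the bilinear form of \eqref{psi} is coercive on $H_R$, and the Lax--Milgram theorem yields a solution $\psi_R\in H_R$. The coefficients are radial, so $\psi_R$ solves \eqref{psi} in $B_R$. It belongs to $W^{2,s}(B_R)$ for all $s<\infty$.

Put $m(r)=\int_S\psi_R(r\sigma)^2d\sigma$. Then $m(R)=0$. Also $m(0)=0$, because $\psi_R$ is continuous and has zero spherical means. Using \eqref{psi}, \eqref{coerc} and $|h_2|/w\le Cr^{-2}$, we find
\[
\tfrac12\big(w^2r^{N-1}m'\big)'\geq w^2r^{N-3}\big(2Nc_1m-C\sqrt m\,\big)\qquad\text{a.e. in }(0,R).
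\]
The right side is positive where $\sqrt m>C/(2Nc_1)$, and $m$ cannot attain its maximum at such a point. Thus $m\le C$, uniformly in $R$.

Since $V\le C\jb x^{-2}$, interior estimates on the unit ball and on dyadic annuli give $|w\psi_R|\le C\jb x^{-\alpha}$ in $B_{R/4}$ for large $R$. Along a sequence $R\to\infty$, the functions $w\psi_R$ converge locally uniformly to a solution $\phi_2$ with $\|\phi_2\|_\alpha\le C$.
\smallskip

The sum $\phi=\phi_0+\phi_1+\phi_2$ satisfies \eqref{lin}. If $h$ is even, we replace $\phi$ by its even part.
\end{proof}

\section{Supercritical equations outside a thin set}

\subsection{Definitions and auxiliary results}
A Dirichlet condition on a thin set is not a small perturbation in the uniform norm, so we work with integral norms. Let $A_0=B_1$ and $A_j=B_{2^j}\setminus B_{2^{j-1}}$ for $j\geq1$. We define Banach spaces $X$ and $Y$ by
\begin{align*}
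\|f\|_X&=\sup_{j\geq0}\,2^{j\alpha}\Big(\frac1{|A_j|}\int_{A_j}|f|^{Np}\Big)^{\frac1{Np}},\\
\|h\|_Y&=\sup_{j\geq0}\,2^{j(\alpha+2)}\Big(\frac1{|A_j|}\int_{A_j}|h|^N\Big)^{\frac1N}.
\end{align*}
Clearly $E_\alpha\subset X$, $E_{\alpha+2}\subset Y$ and $\|Vf\|_Y\le C\|f\|_X$. Since $p\alpha=\alpha+2$, H\"older's inequality gives
\begin{equation}\label{Holder}
\Big\|\prod_i|f_i|^{a_i}\Big\|_Y\le\prod_i\|f_i\|_X^{a_i}\qquad\text{if }a_i\geq0,\ \sum_ia_i=p .
\end{equation}

We denote by $G$ the Newtonian potential operator and by $G_\Om$ the Green operator of $\Om$. The function $G_\Om h$ is extended by zero to $K=\R^N\setminus\Om$.

\begin{lemma}\label{l:G}
If $h\in Y$, then $Gh$ is continuous and $\|G|h|\,\|_\alpha\le C\|h\|_Y$. Moreover, $Gh$ is the only solution of $-\Delta\phi=h$ in $E_\alpha$.
\end{lemma}

\begin{proof}
Let $\|h\|_Y=1$ and $x\in A_i$. The kernel is locally in $L^{N/(N-1)}$, so the sets $A_j$ with $|j-i|\le1$ contribute at most $C2^{-i\alpha}$ to $G|h|(x)$. The contribution of $A_j$ is at most $C2^{i(2-N)}2^{j(N-2-\alpha)}$ if $j<i-1$, and at most $C2^{-j\alpha}$ if $j>i+1$. Since $0<\alpha<N-2$, the sum is at most $C2^{-i\alpha}$. The same bounds give continuity. Uniqueness follows from Liouville's theorem.
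\end{proof}

In particular $w=G[w^p]$. The next lemma is the only place where the size of $K$ matters.

\begin{lemma}\label{l:cap}
If $K$ is $\epsilon$-thin, then
\[
\|Gh-G_\Om h\|_X\le C\epsilon^{\frac1{Np}}\|h\|_Y\qquad\forall h\in Y .
\]
\end{lemma}

\begin{proof}
We may assume that $h\geq0$ and $\|h\|_Y=1$. The function $H=Gh-G_\Om h$ is harmonic in $\Om$, and
\begin{equation}\label{Hsup}
0\le H\le Gh\le C\jb x^{-\alpha}\qquad\text{in }\R^N .
\end{equation}
By outer regularity of capacity, $K\cap\bar A_j$ has a compact neighborhood $F_j$ with $\capa F_j<\epsilon2^{j(N-2)}$. We can take $F_0\subset\bar B_2$, and $F_j\subset\{2^{j-2}\le|x|\le2^{j+1}\}$ for $j\geq1$. Let $v_j$ be the equilibrium potential of $F_j$ (zero if $F_j$ is empty), and put
\[
\Psi=\sum_{j\geq0}2^{-j\alpha}v_j .
\]
The function $\Psi$ is superharmonic. As $v_j=1$ in the interior of $F_j$, we have $\jb x^{-\alpha}\le C\Psi$ in a neighborhood of $K$. By \eqref{Hsup} and the maximum principle in $\Om$, it follows that $H\le C\Psi$ in $\R^N$.

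The mean of $|x-y|^{2-N}$ over $x\in A_i$ is at most $C2^{i(2-N)}$ for every $y$. If $j\geq i+3$ and $y\in F_j$, it is at most $C2^{j(2-N)}$. Consequently
\[
\frac1{|A_i|}\int_{A_i}H\le C\epsilon\Big(2^{i(2-N)}\sum_{j\le i}2^{j(N-2-\alpha)}+\sum_{j>i}2^{-j\alpha}\Big)\le C\epsilon2^{-i\alpha}.
\]
Together with \eqref{Hsup}, this bounds the mean of $H^{Np}$ over $A_i$ by $C\epsilon2^{-i\alpha Np}$.
\end{proof}

\begin{lemma}\label{l:onto}
Put $L\phi=\phi-G[V\phi]$. Let $f\in X$, and assume that $p>p^*$ or that $f$ is even. Then there exists $\phi\in X$, even if $f$ is even, such that
\[
L\phi=f,\qquad\|\phi\|_X\le M\|f\|_X,
\]
where $M=M(N,p)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:G}, $f_1=G[Vf]$ belongs to $E_\alpha$, so $Vf_1\in E_{\alpha+2}$. Proposition \ref{p:lin} provides $f_2\in E_\alpha$ with $-\Delta f_2=Vf_2+Vf_1$. By Lemma \ref{l:G} again, $f_2=G[Vf_1+Vf_2]$. Take $\phi=f+f_1+f_2$.
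\end{proof}

\subsection{Existence of solutions}

\begin{proof}[Proof of Theorem \ref{t:exist}]
If $p\le p^*$ then $\Om=-\Om$, and we restrict $X$ and $Y$ to even functions. All the operators below preserve this restriction. Let $K$ be $\epsilon$-thin and put $\epsilon'=\epsilon^{1/(Np)}$. We look for a zero, close to $w$, of the map
\[
\Phi:X\to X,\qquad\Phi(u)=u-G_\Om[u_+^p].
\]
Since $w=G[w^p]$, Lemma \ref{l:cap} gives
\begin{equation}\label{Phiw}
\|\Phi(w)\|_X\le C\epsilon' .
\end{equation}

Let $\gamma=\min(1,p-1)$ and $0<\rho\le1$. Take $u,v\in X$ within distance $\rho$ of $w$, and put $e=|u-w|+|v-w|$. By the mean value theorem,
\[
|u_+^p-v_+^p-V(u-v)|\le C\big(e^{p-1}+w^{p-1-\gamma}e^\gamma\big)|u-v| .
\]
Hence, by \eqref{Holder},
\begin{equation}\label{Nem}
\begin{aligned}
\|u_+^p-v_+^p-V(u-v)\|_Y&\le C\rho^\gamma\|u-v\|_X,\\
\|u_+^p-v_+^p\|_Y&\le C\|u-v\|_X .
\end{aligned}
\end{equation}
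We have the identity
\[
\Phi(u)-\Phi(v)-L(u-v)=-G[u_+^p-v_+^p-V(u-v)]+(G-G_\Om)[u_+^p-v_+^p].
\]
By \eqref{Nem} and Lemmas \ref{l:G} and \ref{l:cap}, its norm in $X$ is at most $C(\rho^\gamma+\epsilon')\|u-v\|_X$. We fix $\rho<\|w\|_X$, and then $\epsilon_0$, so small that for $\epsilon\le\epsilon_0$
\begin{equation}\label{contr}
\|\Phi(u)-\Phi(v)-L(u-v)\|_X\le\frac{\|u-v\|_X}{2M},\qquad\|\Phi(w)\|_X\le\frac\rho{2M}.
\end{equation}

Next we use the iteration of Graves \cite{Gr}. Put $u_0=w$ and $u_{n+1}=u_n-\phi_n$, where $\phi_n$ is given by Lemma \ref{l:onto} with $f=\Phi(u_n)$. By \eqref{contr} and induction,
\[
\|u_n-w\|_X\le2M\|\Phi(w)\|_X\le\rho,\qquad\|\Phi(u_n)\|_X\le2^{-n}\|\Phi(w)\|_X .
\]
Thus $u_n$ converges in $X$ to a zero $u$ of $\Phi$. By \eqref{Phiw}, $\|u-w\|_X\le C\epsilon'$.

Since $\rho<\|w\|_X$, the function $u$ is not zero. As $u=G_\Om[u_+^p]$, it is positive in $\Om$ and vanishes on $K$. By \eqref{Nem} and Lemmas \ref{l:G} and \ref{l:w},
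\begin{equation}\label{upper}
u\le G[u^p]=w+G[u^p-w^p]\le(1+C\epsilon')\,w .
\end{equation}
This proves \eqref{decay}. Elliptic regularity gives $u\in C^2(\Om)$. The difference $G[u^p]-u$ is the solution of the Dirichlet problem in $\Om$ with the continuous data $G[u^p]$. Since $\Om$ is regular, $u$ is continuous in $\bar\Om$ and vanishes on $\pa\Om$.

Finally, let $p>p_{JL}$. By \eqref{JL} and \eqref{upper}, after decreasing $\epsilon_0$ we have $pu^{p-1}\le(N-2)^2/(4|x|^2)$. Stability follows from Hardy's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:wedge}]
Both domains are connected and satisfy an exterior cone condition, and the second is symmetric about the origin. Their complements are contained in the cone
\[
K_\delta=\{x_1^2+\dots+x_{k-1}^2\le\delta^2x_k^2\}.
\]
By scaling, $\capa(K_\delta\cap\bar B_R)=R^{N-2}\capa(K_\delta\cap\bar B_1)$. As $\delta\downarrow0$, the compact sets $K_\delta\cap\bar B_1$ decrease to a subset of a linear space of codimension $k-1\geq2$, which has capacity zero. So $K_\delta$ is $\epsilon_0$-thin for small $\delta$, and Theorem \ref{t:exist} applies.
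\end{proof}

\Remark The same proof applies to every regular domain containing $\Om_{k,\delta}$. An example with smooth boundary is the epigraph $\{x_N>-(1+|x'|^2/\delta^2)^{1/2}\}$.

\section{The critical value in a Lipschitz epigraph}

In this section $N\geq2$ and $\Om=\{x_N>g(x')\}$, where $g$ has Lipschitz constant $\ell$. After a translation, $g(0)=0$. The outer normal $\nu$ satisfies $\nu_N\le-c_0$, with $c_0=(1+\ell^2)^{-1/2}$. Constants may now depend on $\ell$ and on the constant in \eqref{decay}.

We use the Rellich identity in Lipschitz domains (see \cite[Chapter 5]{Ne} and \cite{JK}). If $v\in H^1_0(\Om)$ has bounded support and $\Delta v\in L^2(\Om)$, then its weak normal derivative belongs to $L^2(\pa\Om)$, and
\begin{equation}\label{Rellich}
\int_\Om\Delta v\,\pa_Nv\,dx=\frac12\int_{\pa\Om}(\pa_\nu v)^2\nu_N\,dS .
\end{equation}

Let $u$ satisfy \eqref{LE} and \eqref{decay}, and extend it by zero. Let $\eta\in C_c^\infty(\R^N)$. Testing the equation with $\eta^2(u-\tau)_+$ and letting $\tau\downarrow0$, we find that $\eta u\in H^1_0(\Om)$ and
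\begin{equation}\label{Cacc}
\int\eta^2|\nabla u|^2\le4\int u^2|\nabla\eta|^2+2\int\eta^2u^{p+1}.
\end{equation}
So \eqref{Rellich} applies to $\eta u$, and $b:=-\pa_\nu u$ belongs to $L^2_{\rm loc}(\pa\Om)$. Put
\[
m(R)=\sup\{u(x):\ R/2\le|x|\le4R\}.
\]

\begin{lemma}\label{l:flux}
For every $R\geq1$,
\begin{gather}
\int_{\pa\Om\cap B_R}b^2\,dS\le CR^{N-3}m(R)^2,\label{flux1}\\
m(R)\le CR^{2-N}\int_{\pa\Om\cap B_{11R}}|b|\,dS .\label{flux2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\eta(x)=\eta_1(x/R)$, where $\eta_1\in C_c^\infty(B_2)$ equals $1$ on $B_1$. For $v=\eta u$ we have $\pa_\nu v=-\eta b$ and
\[
\Delta v\,\pa_Nv=(-\eta u^p+2\nabla\eta\cdot\nabla u+u\Delta\eta)(\eta\,\pa_Nu+u\,\pa_N\eta).
\]
The only term without a derivative of $\eta$ is $-\eta^2u^p\pa_Nu$, and its integral equals $\frac2{p+1}\int\eta\,\pa_N\eta\,u^{p+1}$. Therefore \eqref{Rellich} yields
\[
\int_{\pa\Om\cap B_R}b^2\,dS\le\frac CR\int_{B_{2R}\setminus B_R}\big(|\nabla u|^2+R^{-2}u^2+u^{p+1}\big).
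\]
By \eqref{decay}, $u^{p-1}\le CR^{-2}$ for $|x|\geq R/4$. With \eqref{Cacc}, this gives \eqref{flux1}.

For \eqref{flux2}, put $t(x)=|x+Re_N|/R$. The point $-Re_N$ is at distance at least $c_0R$ from $\Om$, so $t\geq c_0$ in $\bar\Om$. Let $\psi=(10-t)_+^n$, where $n\geq2+10(N-1)/c_0$. In $\Om$,
\[
R^2\Delta\psi=n(10-t)_+^{n-2}\Big(n-1-(N-1)\frac{10-t}t\Big)\geq n(10-t)_+^{n-2}.
\]
Thus $\Delta\psi\geq0$ in $\Om$ and $\Delta\psi\geq R^{-2}$ in $\Om\cap B_{8R}$. Also $\psi$ is supported in $\bar B_{11R}$. Green's formula
\[
\int_\Om(u\Delta\psi+u^p\psi)\,dx=\int_{\pa\Om}\psi\,b\,dS
\]
now shows that $\int_{B_{8R}}u\le CR^2\int_{\pa\Om\cap B_{11R}}|b|$. The extended function satisfies $-\Delta u\le CR^{-2}u$ weakly in $\{R/4<|x|<8R\}$. By the local maximum principle, $m(R)\le CR^{-N}\int_{B_{8R}}u$, and \eqref{flux2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:epi}]
The assumption means that $2\alpha\geq N-3$. By \eqref{decay}, the right side of \eqref{flux1} is bounded, so $b\in L^2(\pa\Om)$. For fixed $R_0$, the Cauchy--Schwarz inequality gives
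\[
\int_{\pa\Om\cap B_{11R}}|b|\le\int_{\pa\Om\cap B_{R_0}}|b|+CR^{\frac{N-1}2}\|b\|_{L^2(\pa\Om\setminus B_{R_0})}.
\]
As $R_0$ is arbitrary, the left side is $o(R^{(N-1)/2})$. By \eqref{flux2}, $R^{N-3}m(R)^2\to0$. Then \eqref{flux1} gives $b=0$, and \eqref{flux2} gives $m(R)=0$. This contradicts $u>0$.
\end{proof}

\section{The Liouville property of a dihedron}

\subsection{The geometric framework}
We write $x=(y,z)\in\R^2\times\R^{N-2}$, and $(r,\vt)$ are now the polar coordinates of $y$.

If $\theta\le\pi/2$, then $W_\theta$ is a Lipschitz epigraph in the direction $x_1$, bounded from below. By \cite[Theorem 1.2]{BFS}, in such a domain every bounded solution of \eqref{LE} increases with $x_1$. (The theorem requires $u\in H^1_{\rm loc}(\bar W_\theta)$, which holds by \eqref{Cacc}.) This is incompatible with \eqref{decay2}. We therefore assume from now on that
\[
\pi/2<\theta\le\pi .
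\]
Put $W=W_\theta$ and $\hat W=\{r>0,\ |\vt|\le\theta\}$. Thus $\hat W$ contains the two faces but not the edge. If $\theta=\pi$, the two faces are regarded as distinct.

Fix $A>0$. Let $\mathcal S$ be the set of functions $v\in C^2(W)\cap C(\hat W)$ which are positive in $W$, vanish on the faces, and satisfy
\begin{equation}\label{class}
-\Delta v=\kappa v^p,\qquad\kappa v^{p-1}\le Ar^{-2}\qquad\text{in }W
\end{equation}
for some constant $\kappa=\kappa(v)\geq0$. No condition is imposed on the edge. By regularity up to a flat boundary, $\mathcal S\subset C^2(\hat W)$. The set $\mathcal S$ is invariant under $\vt\mapsto-\vt$ and under
\begin{equation}\label{scale}
v(y,z)\mapsto a\,v(\rho y,z_0+\rho z),\qquad a,\rho>0,\ z_0\in\R^{N-2}.
\end{equation}
We put $\mathcal S_1=\{v\in\mathcal S:v(e_1)=1\}$.

\begin{lemma}\label{l:comp}
The set $\mathcal S_1$ is compact in $C^2_{\rm loc}(\hat W)$.
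\end{lemma}

\begin{proof}
Each $v\in\mathcal S_1$ solves $\Delta v+q(x)v=0$ with $0\le q\le Ar^{-2}$. We apply the Harnack inequality up to the boundary \cite[Theorem 1.4]{BCN1}: a positive solution of such an equation, vanishing on a smooth part of the boundary, is bounded on compact subsets of the domain and of that part by a constant times its value at a fixed interior point. So $\mathcal S_1$ is uniformly bounded on compact subsets of $\hat W$. Evaluating \eqref{class} at $e_1$ gives $\kappa\le A$. By $W^{2,s}$ and Schauder estimates, $\mathcal S_1$ is precompact.

Any limit $v$ vanishes on the faces and satisfies \eqref{class} for some $\kappa\in[0,A]$. It is non-negative and superharmonic, with $v(e_1)=1$. Hence it is positive in $W$.
\end{proof}

\subsection{Monotonicity in the angle}

\begin{proposition}\label{p:angle}
Every $v\in\mathcal S$ is even in $\vt$ and non-increasing in $|\vt|$.
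\end{proposition}

\begin{proof}
For $0<\lambda<\theta$ consider the property
\[
(P_\lambda)\qquad v(r,2\lambda-\vt,z)\geq v(r,\vt,z)\quad\text{for }\lambda\le\vt\le\theta,\ \text{ for all }v\in\mathcal S .
\]
In view of \eqref{scale}, it suffices to check it for $v\in\mathcal S_1$, $r=1$ and $z=0$.

By Hopf's lemma, $\pa_\vt v(1,\theta,0)<0$. By Lemma \ref{l:comp}, $\pa_\vt v(1,\vt,0)<0$ in a neighborhood of $\vt=\theta$ that does not depend on $v\in\mathcal S_1$. So $(P_\lambda)$ holds for $\lambda$ near $\theta$. Let $\lambda_0$ be the infimum of those $\lambda$ for which $(P_\mu)$ holds for all $\mu\in[\lambda,\theta)$.

Suppose that $\lambda_0>0$. By continuity, $(P_{\lambda_0})$ holds. There exist $\lambda_j\uparrow\lambda_0$, $v_j\in\mathcal S_1$ and $\vt_j\in(\lambda_j,\theta]$ such that
\begin{equation}\label{bad}
v_j(1,2\lambda_j-\vt_j,0)<v_j(1,\vt_j,0).
\end{equation}
Along a subsequence, $v_j\to v\in\mathcal S_1$ and $\vt_j\to\bar\vt\in[\lambda_0,\theta]$. The function
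\[
\phi(r,\vt,z)=v(r,2\lambda_0-\vt,z)-v(r,\vt,z)
\]
is non-negative in the sector $\lambda_0<\vt<\theta$. By \eqref{class} it is superharmonic there. It is positive on the face $\vt=\theta$, because $|2\lambda_0-\theta|<\theta$. The strong maximum principle and Hopf's lemma give
\[
\phi>0\ \text{ for }\lambda_0<\vt\le\theta,\qquad\pa_\vt v<0\ \text{ for }\vt=\lambda_0 .
\]
If $\bar\vt>\lambda_0$, then \eqref{bad} implies $\phi(1,\bar\vt,0)\le0$. If $\bar\vt=\lambda_0$, then \eqref{bad} and the mean value theorem imply $\pa_\vt v(1,\lambda_0,0)\geq0$. Both are impossible, so $\lambda_0=0$.

Consequently each $v\in\mathcal S$ is non-increasing on $0<\vt<\theta$. Letting $\lambda\downarrow0$ in $(P_\lambda)$ gives $v(r,-\vt,z)\geq v(r,\vt,z)$ for $\vt>0$. The same inequality holds for the reflection of $v$, so $v$ is even.
\end{proof}

\subsection{Non-existence}
For $\lambda\geq0$ and $v\in\mathcal S$ put
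\begin{gather*}
\Sigma_\lambda=W\cap\{x_1<\lambda\},\qquad x^\lambda=(2\lambda-x_1,x_2,z),\\
\phi_\lambda[v](x)=v(x^\lambda)-v(x).
\end{gather*}
This makes sense on $\hat W\cap\{x_1<\lambda\}$, since $W$ contains the half-space $\{x_1>0\}$. The reflection $x\mapsto x^0$ preserves $r$ and $z$ and decreases $|\vt|$ on $\Sigma_0$. By Proposition \ref{p:angle},
\begin{equation}\label{start}
\phi_0[v]\geq0\quad\text{in }\Sigma_0 .
\end{equation}

\begin{lemma}\label{l:strict}
Let $v\in\mathcal S$ and $\lambda\geq0$, and suppose that $\phi_\lambda[v]\geq0$ in $\Sigma_\lambda$. Then $\phi_\lambda[v]>0$ on $\hat W\cap\{x_1<\lambda\}$, and $\pa_1v>0$ on $W\cap\{x_1=\lambda\}$.
\end{lemma}

\begin{proof}
By \eqref{class}, $\phi_\lambda[v]$ is superharmonic in $\Sigma_\lambda$. It is positive on the faces, and every component of $\Sigma_\lambda$ is adjacent to a face. The conclusion follows from the strong maximum principle and Hopf's lemma.
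\end{proof}

\begin{lemma}\label{l:tube}
Let $u$ be a bounded solution of \eqref{LE} in $W$. There exists $\delta>0$ such that, for every $\lambda\geq0$, if $\phi_\lambda[u]\geq0$ in $\Sigma_\lambda\cap\{r\geq\delta\}$, then $\phi_\lambda[u]\geq0$ in $\Sigma_\lambda$.
\end{lemma}

\begin{proof}
Put $a=p\|u\|_\infty^{p-1}$ and choose $\delta$ with $\delta^{-2}>a+N-1$. Suppose that the set $D\subset\Sigma_\lambda$ where $\psi=-\phi_\lambda[u]$ is positive is not empty. Then $D\subset\{|x_2|<\delta\}$. The function $\psi$ is bounded and continuous on $\bar D$, vanishes on $\pa D$, and satisfies $-\Delta\psi\le a\psi$ in $D$. The function
\[
h=\cos(x_2/\delta)\,(1+x_1^2+|z|^2)^{1/2}
\]
is positive on $\{|x_2|\le\delta\}$, tends to infinity with $|x|$ there, and satisfies
\[
-\Delta h\geq(\delta^{-2}-N+1)h>ah .
\]
So $\psi/h$ attains a positive maximum $t$ at a point of $D$. At this point $0\le-\Delta(\psi-th)<a(\psi-th)=0$, which is absurd.
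\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dih}]
Let $u$ satisfy \eqref{LE} and \eqref{decay2} in $W$. Then $u$ is bounded, and $u\in\mathcal S$ for a suitable $A$. In view of \eqref{start}, we may define
\[
\lambda_0=\sup\{\lambda\geq0:\ \phi_\mu[u]\geq0\text{ in }\Sigma_\mu\text{ for all }\mu\in[0,\lambda]\}.
\]
Suppose that $\lambda_0<\infty$. By continuity, $\phi_{\lambda_0}[u]\geq0$ in $\Sigma_{\lambda_0}$. By Lemma \ref{l:tube}, there exist $\lambda_j\downarrow\lambda_0$ and points $(y_j,z_j)\in\Sigma_{\lambda_j}$ such that
\[
r_j:=|y_j|\geq\delta,\qquad\phi_{\lambda_j}[u](y_j,z_j)<0 .
\]
Put
\[
v_j(y,z)=\frac{u(r_jy,\,z_j+r_jz)}{u(r_j,0,z_j)},\qquad\mu_j=\frac{\lambda_j}{r_j},\qquad\xi_j=\Big(\frac{y_j}{r_j},0\Big).
\]
Then $v_j\in\mathcal S_1$ and
\begin{equation}\label{bad2}
\phi_{\mu_j}[v_j](\xi_j)<0,\qquad\phi_{\lambda_0/r_j}[v_j]\geq0\ \text{ in }\Sigma_{\lambda_0/r_j}.
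\end{equation}
Along a subsequence, $v_j\to v\in\mathcal S_1$ and $\mu_j\to\mu\in[0,\infty)$. Moreover $\xi_j\to\xi\in\hat W$, and the first coordinate of $\xi$ is at most $\mu$.

Since $r_j\geq\delta$, we also have $\lambda_0/r_j\to\mu$. Hence $\phi_\mu[v]\geq0$ in $\Sigma_\mu$, and Lemma \ref{l:strict} applies to $v$ and $\mu$. If the first coordinate of $\xi$ is less than $\mu$, then \eqref{bad2} gives $\phi_\mu[v](\xi)\le0$. If it equals $\mu$, then $\xi\in W$, and \eqref{bad2} and the mean value theorem give $\pa_1v(\xi)\le0$. Each case contradicts Lemma \ref{l:strict}.

Therefore $\lambda_0=\infty$, so that
\[
u(e_1)\le u\big((2\lambda-1)e_1\big)\qquad\forall\lambda>1 .
\]
By \eqref{decay2}, the right side tends to $0$ as $\lambda\to\infty$. This contradicts $u(e_1)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:all}]
The conditions on $N$ and $p$ are necessary by Theorem \ref{t:epi}. A $2$-wedge which is a Lipschitz epigraph is congruent to some $W_\theta$, so $k\geq3$ is necessary by Theorem \ref{t:dih}. Sufficiency is contained in Corollary \ref{c:wedge}.
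\end{proof}

\end{document}
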